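\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bn}{\mathbf{n}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title[Localization of rogue waves of arbitrary order]{\bf Rogue waves of arbitrary order \\
in the focusing nonlinear Schr\"odinger equation: \\
localization on periodic and finite-gap backgrounds}
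\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, for every periodic standing wave of the focusing nonlinear Schr\"odinger equation and every order, whether the Darboux transformation at the end points of the Lax spectrum produces a rogue wave. On an exceptional curve of parameters, the first-order solution is known to be an algebraic soliton. We prove that the solutions of orders two and three are rogue waves along this whole curve, that orders $n\equiv1\pmod 3$ never give rogue waves there, and that each remaining order fails at only finitely many points. The underlying criterion extends to finite-gap backgrounds and gives rogue waves of all orders on almost every background of every genus. The largest magnification factor of each order is found exactly.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the focusing nonlinear Schr\"odinger (NLS) equation
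\begin{equation}\label{nls}
i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0 .
\end{equation}
Its simplest rogue wave \cite{Peregrine} rises from a wave of constant amplitude to three times that amplitude and then disappears. Our main backgrounds are the {\em periodic standing waves}, which can be normalized as
\begin{equation}\label{standing}
u(x,t)=U(x)e^{2ibt},\qquad |U(x)|^2=\beta-k^2\sn^2(x;k),\qquad 0<k<1,\quad k^2\le\beta\le1 .
\end{equation}
The cases $\beta=1$ and $\beta=k^2$ are the dn and cn waves. Following \cite{CPW}, a solution $\hat u$ is called a {\em rogue wave} on the background $u$ if
\begin{equation}\label{def}
\lim_{t\to\pm\infty}\ \inf_{x_0,t_0,\alpha\in\R}\ \sup_{x\in\R}\big|\hat u(x,t)-e^{i\alpha}u(x-x_0,t-t_0)\big|=0 ,
\end{equation}
and its {\em magnification factor} is $M=\sup|\hat u|/\sup|u|$.

The Lax spectrum of \eqref{standing} has two end points, or {\em edges}, $\lambda_1$ and $\lambda_2$ in the right half-plane. Extending the work \cite{CP} on the dn and cn waves, Chen, Pelinovsky and White \cite{CPW} applied one Darboux transformation at either edge. They obtained rogue waves with $M=2\pm\sqrt{1-k^2/\beta}$, the position of the maximum being found numerically. They also discovered that the construction fails at $\lambda_2$ on the {\em exceptional curve}
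\begin{equation}\label{curve}
\cE:\qquad \Big(1-\beta+\sqrt{\beta(\beta-k^2)}\Big)E(k)=(1-k^2)K(k),
\end{equation}
where $K$ and $E$ are the complete elliptic integrals. On $\cE$ the result is an algebraic soliton, and the corresponding band of modulation instability is tangent to the imaginary axis \cite{DS}. Ling and Sun \cite{LS} developed this observation into a correspondence for several integrable equations, in which baseband instability at an edge gives rogue waves and baseband stability gives solitons or breathers.

Solutions of higher order on elliptic backgrounds were constructed by Feng, Ling and Takahashi \cite{FLT} and in \cite{LS}. Very recently, Shi and Feng \cite{SF} represented them by Schur polynomials and studied their far field on the dn and cn waves, neither of which lies on $\cE$. Rogue waves on double-periodic backgrounds were studied in \cite{CPW2}. To our knowledge, it has not been decided which solutions of higher order satisfy \eqref{def} on $\cE$, and no localization theorem is available in arbitrary genus.

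We treat both questions for the waves of order $\bn=(n_1,n_2,\dots)$, obtained by $n_j$ Darboux transformations at the edge $\lambda_j$. There are four results.

First, we give a complete classification for the backgrounds \eqref{standing} (Theorem \ref{th-main}). Away from $\cE$, every order gives a rogue wave. On $\cE$, the answer depends on $n_2$ modulo $3$. The orders $n_2=2$ and $n_2=3$ give rogue waves at {\em every} point of $\cE$, although baseband instability is absent at $\lambda_2$. The orders $n_2=1,4,7,\dots$ never do. Each of the orders $n_2=5,6,8,9,\dots$ gives rogue waves outside a finite nonempty subset of $\cE$.

Second, we describe the long-time behavior on $\cE$. The new rogue waves approach the background at the exact rate $|t|^{-1/3}$, more slowly than the usual $|t|^{-1}$. In all other cases, algebraic solitons survive on explicit curves $x=vt+\xi t^{1/3}$.

Third, we prove the localization criterion for finite-gap backgrounds of any genus (Theorem \ref{th-local}). For almost every spectral curve, it gives rogue waves of all orders at all edges simultaneously (Proposition \ref{pr-generic}).

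Fourth, we prove that the largest magnification factor of order $\bn$ on \eqref{standing} is
\begin{equation}\label{M}
M=1+n_1+n_2+(n_1-n_2)\sqrt{1-k^2/\beta}.
\end{equation}
This value agrees with the known additive rule for peak heights \cite{Chin} and with the finite-gap bound of \cite{BT,Wright}. We show in addition that the extremal wave is unique up to symmetries and, when it is a rogue wave, that it reaches its maximum at exactly one point (Theorem \ref{th-max}). This replaces the numerical step in \cite{CPW} by a proof.

Our method is to regard the Darboux matrix as a Lipschitz function on a compact subset of a Grassmannian, and to follow the motion in Pl\"ucker coordinates. The link between Grassmannians and Schur polynomials is classical \cite{SW}, as is the factorization of Darboux matrices \cite{TU}. The use of Yablonskii--Vorob'ev polynomials to locate the components of a high-order wave comes from the work of Yang and Yang \cite{YY1,YY2}. The closest precedent for our criterion is their study \cite{YY3} of partial-rogue waves in the Sasa--Satsuma equation, which are detected by the roots of Okamoto polynomials.

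Section \ref{sec-lax} introduces the backgrounds and attaches two coefficients $v,\gamma$ to each edge. Section \ref{sec-edges} computes them for the periodic standing waves. Section \ref{sec-darboux} treats Darboux transformations of arbitrary order. Section \ref{sec-rogue} proves the main theorems, and Section \ref{sec-mi} interprets them in terms of modulation instability. Appendix \ref{app-a} contains the Floquet theory, and Appendix \ref{app-b} proves the required inequalities for elliptic integrals.

\section{Lax matrices and Floquet exponents}\label{sec-lax}

A function $u$ solves \eqref{nls} exactly when the linear equations $\varphi_x=Q\varphi$ and $\varphi_t=S\varphi$ are compatible, where $\sigma_3={\rm diag}(1,-1)$ and
\begin{equation}\label{laxpair}
Q=\lambda\sigma_3+V,\qquad S=i\Big(\lambda^2\sigma_3+\lambda V+\tfrac12\sigma_3\big(|u|^2+V_x\big)\Big),\qquad
V=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix}.
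\end{equation}
Let $\Phi(x,t;\lambda)$ be the fundamental matrix with $\Phi(0,0;\lambda)=I$. For a matrix function of $\lambda$, we write $A^*(\lambda)=A(-\bar\lambda)^\dagger$.

\subsection{Finite-gap backgrounds}

Fix distinct numbers $\lambda_1,\dots,\lambda_N$ with $\eta_j=\Re\lambda_j>0$, called the edges, and put
\[
P(\lambda)=\prod_{j=1}^N(\lambda-\lambda_j)(\lambda+\bar\lambda_j).
\]
Let $\cT$ be the set of traceless $2\times2$ matrix polynomials such that
\[
W=\lambda^N\sigma_3+O(\lambda^{N-1}),\qquad W^*=(-1)^NW,\qquad W^2=PI .
\]
This set is compact, because $W^\dagger W=|P|I$ on $i\R$. Since the roots of $P$ are simple, $W(\lambda)\ne0$ for all $\lambda$.

Expand $R=W/\sqrt P=\sigma_3+O(\lambda^{-1})$ at infinity, and set $Q=(\lambda R)_+$ and $S=i(\lambda^2R)_+$, where $(\cdot)_+$ is the polynomial part. It is classical \cite{BBEIM,Previato} that
\begin{equation}\label{laxW}
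W_x=[Q,W],\qquad W_t=[S,W]
\end{equation}
are commuting flows on $\cT$, along which $Q$ and $S$ have the form \eqref{laxpair}. Here $u$ is the coefficient of $\lambda^{N-1}$ in $W_{12}$. Each initial value $W_0=W|_{x=t=0}\in\cT$ therefore gives a global solution $u$ of \eqref{nls}, and $W=\Phi W_0\Phi^{-1}$. These are the finite-gap solutions of genus $N-1$. We denote their family, for fixed $P$, by $\cB$.

We shall use the following elementary fact.
\begin{itemize}
\item[(R)] A series $R=\sigma_3+\sum_{m\ge1}R_m\lambda^{-m}$ with $R_x=[Q,R]$ and $R^2=I$ is determined by $u(\cdot,t)$.
\end{itemize}
Indeed, the first equation expresses the off-diagonal part of $R_{m+1}$ through $u$ and earlier coefficients, and the second does the same for the diagonal part.

\subsection{Exponents at an edge}

\begin{lemma}\label{lem-floquet}
For $\lambda$ in a disc about $\lambda_j$,
\begin{equation}\label{floquet}
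\Phi(x,t;\lambda)=G(x,t;\lambda)\exp\big[(xf(\lambda)+tg(\lambda))W_0(\lambda)\big],
\end{equation}
where $f,g,G$ are holomorphic in $\lambda$, $\det G=1$, and $G$ is bounded uniformly in $(x,t,\lambda)$.
\end{lemma}

The proof is in Appendix \ref{app-a}. In the local coordinate $\zeta=\sqrt{P(\lambda)}$, the Floquet exponents $p=\zeta f$ and $q=\zeta g$ are odd functions. They are determined by
\begin{equation}\label{averages}
2\zeta\,\frac{dp}{d\lambda}=\big\langle\tr(WQ_\lambda)\big\rangle_x,\qquad
2\zeta\,\frac{dq}{d\lambda}=\big\langle\tr(WS_\lambda)\big\rangle_t,
\end{equation}
where the brackets denote mean values. To see this, consider $\tr(W_0\Phi^{-1}\Phi_\lambda)$. Its derivatives in $x$ and $t$ are $\tr(WQ_\lambda)$ and $\tr(WS_\lambda)$, while by \eqref{floquet} it equals $2\zeta\,\partial_\lambda(xp+tq)+\tr(W_0G^{-1}G_\lambda)$. The last term is bounded.

We call an edge {\em regular} if $f(\lambda_j)\neq0$. Then $p$ is also a local coordinate, and we define $v=v_j$ and $\gamma=\gamma_j$ by
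\begin{equation}\label{dispersion}
q=-vp+\gamma p^3+O(p^5).
\end{equation}
A regular edge is called {\em transversal} if $v\notin\R$, and {\em tangential} if $v\in\R$ and $\gamma\ne0$. The next statement is also proved in Appendix \ref{app-a}.

\begin{proposition}\label{pr-generic}
For every $N$, there is a closed set of measure zero in the space of tuples $(\lambda_1,\dots,\lambda_N)$ outside which all edges of all $u\in\cB$ are transversal.
\end{proposition}

\section{Classification of edges for periodic standing waves}\label{sec-edges}

Put $k'=\sqrt{1-k^2}$ and $(\rho_1,\rho_2,\rho_3)=(\beta,\beta-k^2,\beta-1)$. By \cite[Sections 2 and 3]{CPW}, the wave \eqref{standing} is a finite-gap solution with $N=2$, $W=-iS-b\sigma_3$ and $4b=\rho_1+\rho_2+\rho_3$. After a reflection of $x$ if necessary, its edges are
\begin{equation}\label{edges}
\lambda_j=\tfrac12(a_1+a_2+ia_3),\qquad (a_1,a_2,a_3)=\big(\sqrt{\rho_1},\pm\sqrt{\rho_2},\pm\sqrt{-\rho_3}\big),
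\end{equation}
with upper signs for $j=1$ and lower signs for $j=2$. The polynomial $P$ fixes the differential equation for $U$ and both of its first integrals, so $\cB$ consists of the translations and phase rotations of $u$. By \cite[Section 4.2]{CPW}, equation \eqref{curve} has exactly one solution $\beta$ for each $k$, and $k^2<\beta<1$. We use $k$ as the parameter on $\cE$.

Write
\[
r=\langle\dn^2\rangle=\frac EK\in(k',1),\qquad T=k'+\frac1{k'},\qquad c=\cos\vartheta=\frac{k'}{r},\qquad s=\sin\vartheta,
\]
with $0<\vartheta<\pi/2$. In Appendix \ref{app-b} we prove that $r>k'$ and
\begin{equation}\label{ineq}
Tc-2\ge s^2,\qquad (3c-1)(Tc-2)\le2s^2 .
\end{equation}

\subsection{The linear coefficient}

The following statement restates the first-order analysis of \cite{CPW}. Its proof supplies formulas needed for $\gamma$.

\begin{lemma}\label{lem-v}
Both edges are regular. The edge $\lambda_1$ is always transversal, and $\lambda_2$ is transversal exactly when $(\beta,k)\notin\cE$.
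\end{lemma}

\begin{proof}
Since $S_\lambda=iW_\lambda$ and $\langle|u|^2\rangle=\rho_3+r$, formula \eqref{averages} gives
\begin{equation}\label{pq}
q=i\zeta,\qquad \frac{dp}{d\lambda}=\frac{A}{\zeta},\qquad \frac{dq}{dp}=\frac{iP'}{2A},\qquad A(\lambda)=\lambda^2-b+\tfrac12(\rho_3+r).
\end{equation}
The differences between $\lambda_j$ and the other roots of $P$ are $2\eta=a_1+a_2$, $a_1+ia_3$ and $a_2+ia_3$. Put
\[
Z=(a_1+ia_3)(a_2+ia_3)=a_1a_2+\rho_3+2i\eta a_3 ,
\]
so that $|Z|=k'$. At $\lambda=\lambda_j$ we find
\begin{equation}\label{values}
P'=2\eta Z,\qquad P''=2Z+8\eta^2+8i\eta a_3,\qquad 2A=Z+r .
\end{equation}
As $r>|Z|$, we have $A(\lambda_j)\ne0$, and the edge is regular. Moreover,
\begin{equation}\label{v}
\frac1v=\frac{i}{2\eta}\Big(1+\frac rZ\Big)=\frac{ra_3}{k'^2}+i\,\frac{k'^2+r\Re Z}{2\eta k'^2}.
\end{equation}
For $j=1$, the imaginary part is positive because $\Re Z\ge\rho_3\ge-k'^2$ and $r<1$. For $j=2$, its vanishing is equation \eqref{curve}.
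\end{proof}

\subsection{The cubic coefficient on the exceptional curve}

\begin{proposition}\label{pr-gamma}
On $\cE$, put $\nu=\sqrt{1-\beta}$. The coefficients at $\lambda_2$ are
\begin{equation}\label{gamma}
v=-\frac{k'c}{\nu},\qquad \gamma=-\frac{2ic^3}{3\nu s^3}\,\Lambda,\qquad \Lambda=(T-2c)e^{-3i\vartheta}-3s^2e^{-2i\vartheta}.
\end{equation}
For every $k\in(0,1)$ we have $\Im\gamma>0$, so the edge is tangential. The function $\arg\gamma\in(0,\pi)$ is real analytic in $k$. It tends to $\pi$ as $k\to0$ and to $0$ as $k\to1$.
\end{proposition}

\begin{proof}
By \eqref{pq}, $P'=2ivA$ at the edge, and $d(p^2)/d\lambda=4A^2/P'$ there. Differentiating $iP'/(2A)=-v+3\gamma p^2+O(p^4)$ in $\lambda$ gives
\begin{equation}\label{gamma0}
3\gamma=-\frac{v}{4A^2}\big(P''-4iv\lambda_2\big).
\end{equation}
On $\cE$ we have $a_3=-\nu$ and $\Re Z=-k'c$, hence
\[
Z=-k'e^{i\vartheta},\qquad 2\eta\nu=k's,\qquad 4\eta^2=1+k'^2+2\Re Z=k'(T-2c).
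\]
The value of $v$ follows from \eqref{v}. Using \eqref{values} and $\lambda_2=\eta-i\nu/2$, we obtain
\[
2A=-ik'\frac sc\,e^{i\vartheta},\qquad
P''-4iv\lambda_2=8\eta^2\Big(1+\frac{ic}{s}\Big)-6ik's=\frac{2ik'}{s}\Big[(T-2c)e^{-i\vartheta}-3s^2\Big].
\]
Substitution into \eqref{gamma0} proves \eqref{gamma}.

It remains to study $\Lambda$. From $(T-2c)c=Tc-2+2s^2$ and $\cos3\vartheta=c(4c^2-3)$, we get
\[
\Re\Lambda=(Tc-2)(4c^2-3)-s^2(3-2c^2).
\]
If $4c^2\le3$, this is negative by the first inequality in \eqref{ineq}. If $4c^2>3$, the second inequality gives
\[
\Re\Lambda\le s^2\,\frac{2(4c^2-3)-(3c-1)(3-2c^2)}{3c-1}=-\frac{3s^2(1-c)(2c^2+4c+1)}{3c-1}<0 .
\]
Thus $\Im\gamma>0$, and $\arg\gamma=\arg(-i\Lambda)$ is analytic in $k$.

As $k\to1$, we have $T\to\infty$ and $\vartheta\to\pi/2$, so $-i\Lambda/T\to1$. As $k\to0$, we have $s\to0$, and \eqref{ineq} gives $Tc-2=s^2+O(s^4)$. Hence $T-2c=3s^2+O(s^4)$ and $-i\Lambda=-3s^3+O(s^4)$. This proves both limits.
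\end{proof}

\section{Darboux transformations of arbitrary order}\label{sec-darboux}

We return to an arbitrary $N$. Let $\cO_j$ be the ring of holomorphic germs at $\lambda_j$, and put $z_j=\lambda-\lambda_j$. An $\cO_j$-submodule of $\cO_j^2$ of complex codimension $n$ contains $z_j^n\cO_j^2$. Such submodules therefore form a compact subset of the Grassmannian of $n$-planes in $\cO_j^2/z_j^n\cO_j^2\cong\C^{2n}$. We measure their distance there, using the Pl\"ucker embedding. Fix nonnegative integers $\bn=(n_1,\dots,n_N)$ with sum $|\bn|$.

\subsection{The Darboux matrix}

\begin{lemma}\label{lem-D}
Let $L_j\subset\cO_j^2$ be submodules of codimension $n_j$. There is a unique matrix polynomial $D=\lambda^{|\bn|}I+D_1\lambda^{|\bn|-1}+\cdots$ such that
\begin{equation}\label{Dcond}
D^*=(-1)^{|\bn|}\adj D,\qquad DL_j\subset z_j^{n_j}\cO_j^2\quad(1\le j\le N).
\end{equation}
These inclusions are equalities, and $D$ is a Lipschitz function of $(L_1,\dots,L_N)$. Moreover, $D$ is a product of factors
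\begin{equation}\label{factor}
B=(\lambda+\bar\lambda_j)I-2\eta_j\Pi,
\end{equation}
with $n_j$ factors for each $j$, where each $\Pi$ is an orthogonal projection of rank one.
\end{lemma}

\begin{proof}
If $n_j\ge1$, the values at $\lambda_j$ of the elements of $L_j$ lie in a line $\ell$, since otherwise $L_j=\cO_j^2$. Let $\Pi$ project onto $\ell$. Then $B^*=-\adj B$, and $z_j^{-1}B$ maps $\{\varphi:\varphi(\lambda_j)\in\ell\}$ bijectively onto $\cO_j^2$. It therefore lowers the codimension of $L_j$ by one. It is invertible at the other edges. Induction gives a product $D$ satisfying \eqref{Dcond} with equalities.

Suppose that a polynomial $\Delta$ of degree less than $|\bn|$ satisfies \eqref{Dcond}. Then $\Delta D^{-1}$ is holomorphic at each $\lambda_j$. It is also holomorphic at each $-\bar\lambda_j$, because $(\Delta D^{-1})^*=\adj(\Delta D^{-1})$. Since it vanishes at infinity, $\Delta=0$.

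Thus \eqref{Dcond} is a consistent real-linear system $\mathsf A\mathsf d=\mathsf b$ for the lower coefficients of $D$, with $\mathsf A$ injective. In local frames, $\mathsf A$ and $\mathsf b$ are smooth functions on the product of Grassmannians. So is $(\mathsf A^T\mathsf A)^{-1}\mathsf A^T\mathsf b$, near each tuple of submodules. The Lipschitz bound follows by compactness.
\end{proof}

Now let $u\in\cB$, and transport the submodules by $L_j(x,t)=\Phi(x,t)L_j$. With $D(x,t)$ given by Lemma \ref{lem-D}, define
\begin{equation}\label{uhat}
\hat u=u-2(D_1)_{12}=u+4\sum_{\rm factors}\eta_j\,\Pi_{12}.
\end{equation}
This function solves \eqref{nls}, and $D\Phi$ solves its linear equations. Indeed, in the first step of the induction we may take the line $\Phi(x,t;\lambda_j)\ell$, which gives the standard one-fold Darboux transformation \cite[Section 2]{CPW}. The new submodules are transported by the new fundamental matrix $B(x,t)\Phi B(0,0)^{-1}$, so the step can be repeated.

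A {\em seed} is a germ $e_j\in\cO_j^2$ with $W_0(\lambda_j)e_j(\lambda_j)\ne0$. A {\em wave of order $\bn$} is the solution \eqref{uhat} with
\begin{equation}\label{seed}
L_j=\cO_je_j+z_j^{n_j}\cO_j^2 .
\end{equation}
This is the generalized Darboux transformation \cite{GLL,FLT} with the eigenfunctions $\Phi e_j$. The seeds carry all the free parameters. For $N=2$ and $|\bn|=1$, we recover the solutions of \cite{CPW}, built from a linearly growing eigenfunction.

The matrix $W_0(\lambda_j)$ is nilpotent, so $e_j$ and $W_0e_j$ form a basis of $\cO_j^2$. Hence
\begin{equation}\label{iota}
\iota:\C\{\zeta\}\to\cO_j^2,\qquad \iota\big(a(\lambda)+b(\lambda)\zeta\big)=(a+bW_0)e_j,
\end{equation}
is an isomorphism of $\cO_j$-modules, where $\C\{\zeta\}$ is the ring of convergent power series. It turns multiplication by $\zeta$ into multiplication by $W_0$.

Let $u_\infty$ be the solution \eqref{uhat} for the submodules $L_j^\infty(x,t)=W(x,t)^{n_j}\cO_j^2$. If all $n_j$ are even, its Darboux matrix is scalar and $u_\infty=u$.

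\begin{lemma}\label{lem-rigid}
The solution $u_\infty$ belongs to $\cB$, with Lax matrix $DWD^{-1}$. Conversely, let $\hat u$ be given by \eqref{uhat} for arbitrary submodules $L_j$ of codimension $n_j$. If $\hat u(\cdot,0)=w(\cdot,0)$ for some $w\in\cB$, then $L_j=W_0^{n_j}\cO_j^2$ for all $j$.
\end{lemma}

\begin{proof}
The rational matrix $\hat W=DWD^{-1}$ has the same square, leading term and symmetry as $W$. It solves \eqref{laxW} with the potential $\hat u$. It is holomorphic at $\lambda_j$, and so at $-\bar\lambda_j$, exactly when $W$ preserves $L_j=z_j^{n_j}D^{-1}\cO_j^2$. By \eqref{iota}, this means that $L_j$ corresponds to an ideal of $\C\{\zeta\}$. The only ideal of codimension $n_j$ is generated by $\zeta^{n_j}$. Hence $\hat W\in\cT$ if and only if $L_j=L_j^\infty$ for all $j$, which proves the first claim. Under the hypothesis of the second, (R) shows that $\hat W$ equals the Lax matrix of $w$ at $t=0$, so $\hat W\in\cT$.
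\end{proof}

\subsection{Motion of the submodules}

We need the Yablonskii--Vorob'ev polynomials. By \cite{KO}, they are the monic polynomials of degree $d=n(n+1)/2$ given by
\begin{equation}\label{YV}
Y_n(z)=\kappa_n\det\big(y_{2l-m}(z)\big)_{l,m=1}^n,\qquad \sum_my_m(z)\epsilon^m=e^{z\epsilon-\frac43\epsilon^3},\qquad \kappa_n=\prod_{l=1}^n(2l-1)!! .
\end{equation}
The first three are $Y_1=z$, $Y_2=z^3+4$ and $Y_3=z^6+20z^3-80$. All roots of $Y_n$ are simple \cite{FOU}, and exactly $\lfloor(n+1)/2\rfloor$ of them are real \cite{Roffelsen}. By \eqref{YV}, only the powers $z^d,z^{d-3},\dots$ occur in $Y_n$. Its roots are therefore invariant under rotation by $2\pi/3$. Since they are simple, $Y_n(0)=0$ exactly when $n\equiv1\pmod3$.

Fix a regular edge with $n=n_j\ge1$, and work in $\C\{p\}=\C\{\zeta\}$ modulo $p^{2n}$. For $(a,b)\ne(0,0)$, define the $n$-planes
\[
H(x,t)=e^{xp+tq}\spn(1,p^2,\dots,p^{2n-2}),\quad
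H[a:b]=\spn(ap^n+bp^{n-1},p^{n+1},\dots,p^{2n-1}).
\]
It follows from \eqref{floquet}, \eqref{seed} and \eqref{iota} that
\begin{equation}\label{LH}
L_j(x,t)=G(x,t)\,\iota H(x,t),\qquad L_j^\infty(x,t)=G(x,t)\,\iota H[1:0].
\end{equation}
The linear maps $G\iota$ of $\C^{2n}$ and their inverses are bounded uniformly in $(x,t)$. They therefore change distances in the Grassmannian by at most a fixed factor.

Put $X=x-vt$ and
\begin{equation}\label{F}
F(X,t)=\prod_{Y_n(z)=0}\Big(X-z\big(-\tfrac34\gamma t\big)^{1/3}\Big).
\end{equation}
This is a polynomial in $X$ and $t$, independent of the choice of the cube root. We also set
\[
\varrho=\varrho_j=\begin{cases}|x|+|t|&\text{at a transversal edge},\\ |x-vt|+|t|^{1/3}&\text{at a tangential edge}.\end{cases}
\]

\begin{lemma}\label{lem-H}
Let $\varrho\to\infty$. At a transversal edge, $\dist(H(x,t),H[1:0])=O(\varrho^{-1})$. At a tangential edge,
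\begin{equation}\label{Hest}
\dist\big(H(x,t),H[F:F_X]\big)=O\Big(\frac{\varrho^{d-2}}{|F|+|F_X|}\Big)=O(\varrho^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dispersion}, $xp+tq=\tau_1p+\tau_3p^3+\cdots$, where $\tau_1=X$, $\tau_3=\gamma t$, and $\tau_5,\tau_7,\dots$ are constant multiples of $t$. Write $e^{xp+tq}=\sum h_mp^m$, with $h_m=0$ for $m<0$. The Pl\"ucker coordinates of $H(x,t)$ are
\[
\pi_I=\det(h_{m-2l})_{m\in I,\ 0\le l<n},\qquad I\subset\{0,\dots,2n-1\},\quad |I|=n .
\]
Give $\tau_m$ the weight $m$. Then $\pi_I$ is a homogeneous polynomial of weight $\sum_{m\in I}m-n(n-1)$. The weight is $d$ for $I_0=\{n,\dots,2n-1\}$, it is $d-1$ for $I_1=\{n-1,n+1,\dots,2n-1\}$, and it is at most $d-2$ otherwise. Since $\partial h_m/\partial\tau_1=h_{m-1}$, we have $\pi_{I_1}=\partial\pi_{I_0}/\partial\tau_1$. Reversing the order of rows and columns gives $\pi_{I_0}=\det(h_{2l-m})_{l,m=1}^n$. By \eqref{YV}, $\kappa_n\pi_{I_0}$ reduces to $F$ when $\tau_5,\tau_7,\dots$ are set to zero.

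At a transversal edge, $|X|$ is comparable to $\varrho$ and all $\tau_m$ are $O(\varrho)$. Hence $\kappa_n\pi_{I_0}=X^d+O(\varrho^{d-2})$, and all other coordinates are $O(\varrho^{d-1})$. This proves the first claim.

At a tangential edge, $\tau_1=O(\varrho)$, $\tau_3=O(\varrho^3)$, and $\tau_m=O(\varrho^{m-2})$ for $m\ge5$. Hence
\[
\kappa_n(\pi_{I_0},\pi_{I_1},\dots)=(F,F_X,0,\dots,0)+O(\varrho^{d-2}).
\]
The leading vector is the Pl\"ucker vector of $H[F:F_X]$, which gives the first bound in \eqref{Hest}. As $\gamma\ne0$ and the roots of $Y_n$ are simple, $F$ and $F_X$ have no common zero with $(X,t)\ne(0,0)$. By homogeneity, $|F|+\varrho|F_X|\ge C^{-1}\varrho^d$, which gives the second bound.
\end{proof}

\section{Rogue waves on periodic and finite-gap backgrounds}\label{sec-rogue}

\subsection{The localization criterion}

We call a tangential edge {\em resonant} for the order $n\ge1$ if
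\begin{equation}\label{resonance}
\gamma z^3\in\R\quad\text{for some root $z$ of }Y_n .
\end{equation}
By \eqref{F} and the rotational symmetry of the roots, this holds exactly when $F(\cdot,1)$ has a real root. Below, $t^{1/3}$ is the real cube root.

\begin{theorem}\label{th-local}
Let $\hat u$ be a wave of order $\bn$, with arbitrary seeds, on a finite-gap background $u\in\cB$. Assume that every edge with $n_j\ge1$ is transversal or tangential.
\begin{itemize}
\item[(a)] If none of these edges is resonant for its order, then on $\R^2$
\begin{equation}\label{decay}
|\hat u-u_\infty|\le C\sum_{j:\,n_j\ge1}\frac1{1+\varrho_j}.
\end{equation}
\item[(b)] If one of them is resonant, then
\[
\liminf_{|t|\to\infty}\ \inf_{w\in\cB}\ \sup_{x\in\R}|\hat u(x,t)-w(x,t)|>0 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Lemma \ref{lem-D} and \eqref{LH}, $|\hat u-u_\infty|$ is at most a constant times the sum over the edges of $\dist(H(x,t),H[1:0])$. Transversal edges are covered by Lemma \ref{lem-H}. At a nonresonant tangential edge, $F$ has no real zero except $(0,0)$. By homogeneity, $|F|\ge C^{-1}\varrho^d$ and $F_X/F=O(\varrho^{-1})$. Together with \eqref{Hest}, this proves \eqref{decay}.

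(b) Let $\lambda_j$ be resonant, let $\xi$ be a real root of $F(\cdot,1)$, and put $x(t)=vt+\xi t^{1/3}$. On this curve $F=0$, so $H(x(t),t)\to H[0:1]$ by \eqref{Hest}. Thus there is $\delta>0$ such that
\begin{equation}\label{gap}
\dist\big(L_j(x(t),t),L_j^\infty(x(t),t)\big)\ge\delta\quad\text{for large }|t|.
\end{equation}
Suppose that $\sup_x|\hat u(x,t_m)-w_m(x,t_m)|\to0$ for some $w_m\in\cB$ and $|t_m|\to\infty$. Move the origin to $(x(t_m),t_m)$. By compactness, along a subsequence the Lax matrices of $u$ and $w_m$ at this point converge to some $\tilde W$ and $\tilde W_1$ in $\cT$, and the submodules converge to some $\tilde L_1,\dots,\tilde L_N$.

At each fixed $x$, the transform \eqref{uhat} depends continuously on these data. The transform with data $(\tilde W,\tilde L_1,\dots,\tilde L_N)$ therefore coincides at $t=0$ with the background generated by $\tilde W_1$. Lemma \ref{lem-rigid} gives $\tilde L_j=\tilde W^{n_j}\cO_j^2$. This submodule is also the limit of $L_j^\infty(x(t_m),t_m)$, which contradicts \eqref{gap}.
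\end{proof}

By Proposition \ref{pr-generic}, case (a) applies to all orders for almost every spectral curve of every genus, and gives $\hat u-u_\infty=O((|x|+|t|)^{-1})$.

\subsection{The far field at a tangential edge}\label{sec-far}

Suppose that $\lambda_j$ is tangential, with $n=n_j\ge1$, and that the other edges are transversal. Let $u'\in\cB$ be the solution $u_\infty$ for the order in which $n_j$ is replaced by $n-1$. Denote its Darboux and Lax matrices by $D'$ and $W'$. The map
\[
J(a)=z_j^{1-n}D'G\,\iota(p^{n-1}a)
\]
is an isomorphism of $\C\{p\}$ onto $\cO_j^2$ that turns multiplication by $\zeta$ into multiplication by $W'$. Let $\chi_0$ and $\chi_1$ be the values of $J(p)$ and $J(1)$ at $\lambda_j$. These vectors are bounded in $(x,t)$, and $W'(\lambda_j)\chi_0=0$. Their determinant is a nonzero constant, because $\det D'$ and $\det G$ do not depend on $(x,t)$.

Write $\Pi[\chi]$ for the orthogonal projection onto $\chi$. Consider the submodule $G\iota H[a:b]$ at $\lambda_j$, together with $L_l^\infty$ at the other edges. Their Darboux matrix is $BD'$, where $B$ is the factor \eqref{factor} with $\Pi=\Pi[a\chi_0+b\chi_1]$. In particular, $u_\infty=u'+4\eta_j\Pi[\chi_0]_{12}$. Lemmas \ref{lem-D} and \ref{lem-H} now give, as $|x|+|t|\to\infty$,
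\begin{equation}\label{far}
\hat u=u'+4\eta_j\,\Pi[F\chi_0+F_X\chi_1]_{12}+O\Big(\frac{\varrho^{d-2}}{|F|+|F_X|}+\frac1{|x|+|t|}\Big).
\end{equation}

For constant $X_0$, the vector $(X-X_0)\chi_0+\chi_1$ is the value of $J(e^{xp+tq-X_0p})$ at $\lambda_j$, so it solves the linear equations for $u'$. Hence
\begin{equation}\label{soliton}
u'+4\eta_j\,\Pi[(X-X_0)\chi_0+\chi_1]_{12}
\end{equation}
is a first-order wave on $u'$, namely the algebraic soliton centered at $x=vt+X_0$.

We have $F_X/F=\sum_\xi(X-\xi t^{1/3})^{-1}$, where $\xi$ runs over the roots of $F(\cdot,1)$. For each real root $\xi$, formula \eqref{far} therefore shows that $\hat u$ differs by $O(|t|^{-1/3})$ from \eqref{soliton} with $X_0=\xi t^{1/3}$, as long as $X-X_0$ is bounded. It also shows that nothing else survives, since for large $|t|$
\[
|\hat u-u_\infty|\le C|t|^{-1/3}+C\sum_{\xi\ {\rm real}}|X-\xi t^{1/3}|^{-1}.
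\]

\subsection{Periodic standing waves}

With $\gamma(k)$ given by \eqref{gamma}, let
\[
\cK_n=\{k\in(0,1):\ \gamma(k)z^3\in\R\text{ for some nonzero root $z$ of }Y_n\}.
\]

\begin{theorem}\label{th-main}
The set $\cK_n$ is finite, and it is empty exactly when $n\le3$. Let $\hat u$ be a wave of order $(n_1,n_2)\ne(0,0)$, with arbitrary seeds, on the periodic standing wave \eqref{standing}.
\begin{itemize}
\item[(a)] If $(\beta,k)\notin\cE$ or $n_2=0$, then $\hat u$ is a rogue wave, and $|\hat u-u_\infty|\le C(1+|x|+|t|)^{-1}$.
\item[(b)] If $(\beta,k)\in\cE$ and $n_2\equiv1\pmod3$, then $\hat u$ is not a rogue wave. An algebraic soliton survives on the line $x=vt$, and it is the only one if $k\notin\cK_{n_2}$.
\item[(c)] If $(\beta,k)\in\cE$, $n_2\ge2$ and $n_2\not\equiv1\pmod3$, then $\hat u$ is a rogue wave if and only if $k\notin\cK_{n_2}$. In that case,
\[
|\hat u-u_\infty|\le\frac{C}{1+|x-vt|+|t|^{1/3}},\qquad
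\sup_{x\in\R}|\hat u-u_\infty|\ge C^{-1}|t|^{-1/3}\quad\text{for large }|t| .
\]
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{pr-gamma}, $\gamma$ is never real, so a nonzero root with real cube contributes nothing to $\cK_n$. For a root with nonreal cube, the condition $\gamma z^3\in\R$ prescribes one value of $\arg\gamma$ in $(0,\pi)$. This function is analytic and has the limits $\pi$ and $0$ at the ends of $(0,1)$. It therefore takes the prescribed value at least once and only finitely often. All roots of $Y_1$, $Y_2$ and $Y_3$ have real cubes, namely $0$, $-4$ and $-10\pm6\sqrt5$. For $n\ge4$, at most $3\lfloor(n+1)/2\rfloor<d$ roots have real cubes. This proves the claim about $\cK_n$.

Recall that $\cB$ consists of the translations and phase rotations of $u$. By Lemma \ref{lem-v} and Proposition \ref{pr-gamma}, Theorem \ref{th-local} applies for all $(\beta,k)$. Resonance occurs only at $\lambda_2$ on $\cE$, and there exactly when $Y_{n_2}(0)=0$ or $k\in\cK_{n_2}$. Together with Section \ref{sec-far}, this proves everything except the lower bound in (c).

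For that bound, fix a real $\xi$ with $F_X(\xi,1)\ne0$. On the interval $|X-\xi t^{1/3}|\le K$, the ratio $|F_X/F|$ is comparable to $|t|^{-1/3}$, and the remainder in \eqref{far} is $O(|t|^{-2/3})$. This interval is a full period of $|u'|^2$. Choose in it a point where $\partial_x|u'|^2$ is maximal. Since $\chi_0$ spans the kernel of the nilpotent matrix $W'(\lambda_j)$, the squared moduli of its components are in the ratio $|W'_{12}|:|W'_{21}|$. From $W'=-iS-b\sigma_3$ with the potential $u'$, we get
\[
|W'_{12}(\lambda_j)|^2-|W'_{21}(\lambda_j)|^2=\eta_j\,\partial_x|u'|^2>0 .
\]
At the chosen point the ratio is thus different from $1$, and it does not depend on $t$.

The map $[\chi]\mapsto\Pi[\chi]_{12}$ is the projection of the sphere $\C\mathbb P^1$ onto its equatorial plane. It is a local diffeomorphism wherever the two components of $\chi$ have different moduli. Hence
\[
\big|\Pi[\chi_0+(F_X/F)\chi_1]_{12}-\Pi[\chi_0]_{12}\big|\ge C^{-1}|t|^{-1/3}
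\]
at the chosen point, and \eqref{far} completes the proof.
\end{proof}

\subsection{The magnification factor}

\begin{theorem}\label{th-max}
Every wave of order $\bn\ne0$ on a background $u\in\cB$ satisfies
\begin{equation}\label{bound}
|u|\le\sum_j\eta_j,\qquad |\hat u|\le\sum_j(2n_j+1)\eta_j .
\end{equation}
Up to translations and phase rotations, exactly one such wave attains the second bound, and its background attains the first. In the situation of Theorem \ref{th-local}(a), this wave attains the bound at exactly one point $(x,t)$.
\end{theorem}

\begin{proof}
The first bound is due to \cite{BT,Wright}. We derive it in a form that identifies the case of equality. The polynomial $\sigma_3W$ satisfies \eqref{Dcond} for the order $(1,\dots,1)$ and the submodules $W\cO_j^2$. It is therefore a product of factors \eqref{factor}, with projections $\Pi_1,\dots,\Pi_N$, and
\[
u=-2\sum_j\eta_j(\Pi_j)_{12}.
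\]
Every orthogonal projection of rank one has $|\Pi_{12}|\le\frac12$. With \eqref{uhat}, this proves \eqref{bound}.

Suppose that the second bound is attained. After a translation and a phase rotation, $\hat u(0,0)=\sum(2n_j+1)\eta_j$. The value $\Pi_{12}=\pm\frac12$ occurs only for $\Pi_\pm=\Pi[(1,\pm1)^T]$. So at the origin all projections in $\sigma_3W$ equal $\Pi_-$ and all projections in $D$ equal $\Pi_+$, that is,
\begin{align*}
\sigma_3W_0&=\prod_j(\lambda-\lambda_j)\,\Pi_-+\prod_j(\lambda+\bar\lambda_j)\,\Pi_+,\\
D(0,0)&=\prod_j(\lambda-\lambda_j)^{n_j}\,\Pi_++\prod_j(\lambda+\bar\lambda_j)^{n_j}\,\Pi_- .
\end{align*}
These matrices determine $u$ and $L_j=z_j^{n_j}D(0,0)^{-1}\cO_j^2$, and hence $\hat u$. Conversely, the displayed $W_0$ belongs to $\cT$. The vectors $e_j=(1,1)^T$ are seeds for it, and they produce the displayed $D(0,0)$. This proves existence and uniqueness.

If the bound were also attained at $(x_0,t_0)\ne(0,0)$, the same argument would give $\hat u(x+x_0,t+t_0)=e^{i\alpha}\hat u(x,t)$. The bound would then be attained at all integer multiples of $(x_0,t_0)$. This contradicts \eqref{decay}, since $|u_\infty|\le\sum\eta_j$.
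\end{proof}

The extremal wave thus has $M=1+2\sum n_j\eta_j/\sum\eta_j$. For the periodic standing waves, $2\eta_{1,2}=\sqrt\beta\pm\sqrt{\beta-k^2}$ by \eqref{edges}, and we obtain \eqref{M}.

\section{Modulation instability beyond the leading order}\label{sec-mi}

Near a regular edge, \eqref{floquet} shows that the Lax spectrum is the arc $p=i\mu$ with small real $\mu$. The squared eigenfunctions give solutions of the linearized NLS equation \cite{DS,FLT}, with temporal exponent $\Gamma=2q$. By \eqref{dispersion},
\[
\Gamma=-2i\big(v\mu+\gamma\mu^3\big)+O(\mu^5),\qquad \Re\Gamma=2\mu\Im v+2\mu^3\Im\gamma+O(\mu^5).
\]
An edge is therefore transversal exactly when its band crosses the imaginary axis transversally at $\Gamma=0$. This is baseband instability in the sense of \cite{LS}, and by Theorem \ref{th-local} it suffices for localization at every order.

It is necessary when $n\equiv1\pmod3$, which includes the first-order case studied in \cite{CPW}, but it is not necessary in general. On $\cE$, Proposition \ref{pr-gamma} shows that the growth rate near $\lambda_2$ is exactly cubic in $\mu$. The first-order wave does not see this term, because $F=X$. For $n=2$ and $n=3$ we have
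\[
F=X^3-3\gamma t\qquad\text{and}\qquad F=X^6-15\gamma tX^3-45\gamma^2t^2,
\]
and the inequality $\Im\gamma>0$ keeps both polynomials away from zero for real $X$ and $t\neq0$. For example, at every point of $\cE$ the extremal wave of order $(0,2)$ emerges from $u$, reaches the magnification $3-2\sqrt{1-k^2/\beta}$ once, and returns to $u$ without a shift.

The waves on $\cE$ remain baseband unstable through the other edge $\lambda_1$. Our examples therefore disprove the edge-by-edge form of the baseband criterion. They do not contradict the version in \cite{Baronio}, which concerns the background as a whole.

The classification is complete for the periodic standing waves. In genus two or higher, Theorem \ref{th-local} leaves out the nonregular edges and the edges with $v\in\R$ and $\gamma=0$. We make no claim about localization in those cases.

\appendix

\section{Floquet representation and generic transversality}\label{app-a}

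\begin{proof}[Proof of Lemma \ref{lem-floquet}]
We follow the Liouville--Arnold argument. Put $A_m=i^{m+1}(\lambda^{m-N}W)_+$ for $m\ge0$. The equations $\partial_mW=[A_m,W]$ are the commuting flows of the NLS hierarchy on $\cT$, and $\partial_lA_m-\partial_mA_l=[A_l,A_m]$; see \cite{BBEIM,Previato}.

The set $\cT$ is a level set of $W\mapsto-\det W$, a map between real affine spaces of dimensions $3N$ and $2N$. Its complexified differential is
\[
\dot W\mapsto2W_{11}\dot W_{11}+W_{12}\dot W_{21}+W_{21}\dot W_{12},\qquad \deg\dot W<N .
\]
This map is onto the polynomials of degree less than $2N$. Indeed, the entries of $W$ have no common zero, so one can solve first modulo $W_{11}$ and then for $\dot W_{11}$. Thus $\cT$ is a compact analytic manifold of dimension $N$.

The fields $\partial_0,\dots,\partial_{N-1}$ are independent everywhere. A traceless polynomial commuting with $W$ is a polynomial multiple of $W$, so it vanishes if its degree is less than $N$, and $\deg A_m=m$. Each orbit of these fields is therefore open. Hence it is a component of $\cT$ and a torus $\R^N/\mathcal L$, with $\mathcal L$ a lattice.

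Let $\Psi(\mathbf s;\lambda)$ solve $\partial_m\Psi=A_m\Psi$ for $m<N$, with $\Psi(0)=I$. Then $\det\Psi=1$ and $W(\mathbf s)=\Psi W_0\Psi^{-1}$. For $\mathbf l\in\mathcal L$, we have $\Psi(\mathbf s+\mathbf l)=\Psi(\mathbf s)\Psi(\mathbf l)$, and $\Psi(\mathbf l)$ commutes with $W_0$. So $\Psi(\mathbf l)=a+bW_0$, where $a,b$ are entire and $a^2-b^2P=1$. If $\mathbf l\in2\mathcal L$, then $a(\lambda_j)=1$, and near $\lambda_j$
\[
\Psi(\mathbf l)=\exp(h_{\mathbf l}W_0),\qquad h_{\mathbf l}=\zeta^{-1}\log(a+b\zeta).
\]
The function $h_{\mathbf l}$ is even in $\zeta$, so it is holomorphic in $\lambda$. Extend $h$ linearly from a basis of $2\mathcal L$ to $\R^N$. Then $\Psi(\mathbf s)\exp(-h_{\mathbf s}W_0)$ is periodic in $\mathbf s$, and hence bounded.

Finally, $Q$ and $S$ are linear combinations of $A_0,A_1,A_2$ with real coefficients depending only on $P$. For $m\ge N$, the matrix $A_m$ is a polynomial multiple of $W$. Hence $\Phi=\Psi(\mathbf s)\exp[(xf_0+tg_0)W_0]$, where $\mathbf s$ is linear in $(x,t)$ and $f_0,g_0$ are polynomials. This gives \eqref{floquet}.
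\end{proof}

\begin{proof}[Proof of Proposition \ref{pr-generic}]
The tuples of distinct edges form a connected open set $\mathcal C\subset\C^N$. Let $\mathcal Z$ be the set of pairs consisting of a tuple and a point $W_0$ of its set $\cT$. By the preceding proof, $\mathcal Z\to\mathcal C$ is a proper analytic submersion. Each component of $\mathcal Z$ therefore maps onto $\mathcal C$.

The edge $\lambda_j$ is transversal exactly when $\delta_j=\Im\big(\overline{f(\lambda_j)}g(\lambda_j)\big)\ne0$. By the implicit function theorem, the periods $\mathbf l$ depend analytically on the point of $\mathcal Z$. Since $\Psi(\mathbf l;\lambda_j)=I+h_{\mathbf l}(\lambda_j)W_0(\lambda_j)$, the function $\delta_j$ is real analytic on $\mathcal Z$. It is constant on each torus, because a change of base point conjugates $\Psi(\mathbf l)$ and $W_0$ by the same matrix.

Now take $\lambda_j=1$ and let the other edges tend to $0$. Since $W^\dagger W=|P|I$ on $i\R$, the sets $\cT$ stay bounded and accumulate only at the matrices $\lambda^{N-1}(\lambda\sigma_3+V)$ with $|u|=1$. At $\lambda=1$, it follows that $\tr(WQ_\lambda)\to2$ and $\tr(WS_\lambda)\to2i$ uniformly on $\cT$. By \eqref{averages}, $P'(1)f(1)\to2$ and $P'(1)g(1)\to2i$.

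Hence $\delta_j$ does not vanish identically on any component of $\mathcal Z$. Its zero set is closed, has measure zero, and consists of whole tori. By properness and Fubini's theorem, its image in $\mathcal C$ is closed and has measure zero. Taking the union over $j$ completes the proof.
\end{proof}

\section{Proof of the inequalities (\ref{ineq})}\label{app-b}

The function $y=\dn^2(x;k)/k'$ takes values in $[k',1/k']$, has mean value $r/k'$, and satisfies
\[
y(x+K)=\frac1{y(x)},\qquad y''=-2k'\,(3y^2-2Ty+1).
\]
The nonconstant function $\phi=y+1/y$ takes values in $[2,T]$ and has mean value $2r/k'$. Hence $r>k'$, and $\langle\phi\rangle=2/c$. Averaging the differential equation gives $3\langle y^2\rangle=2T/c-1$, so
\[
\langle\phi^2\rangle=2+2\langle y^2\rangle=\frac43\Big(1+\frac Tc\Big).
\]
The inequality $\langle\phi^2\rangle\ge\langle\phi\rangle^2$ now reads $Tc\ge3-c^2$, which is the first inequality in \eqref{ineq}. The inequality $\langle(\phi-2)(T-\phi)\rangle\ge0$ reads $T(3c-1)\le6-2c$. Multiplying it by $c$ and subtracting $2(3c-1)$ gives the second.

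\begin{thebibliography}{99}

\bibitem{Baronio} F. Baronio, S. Chen, P. Grelu, S. Wabnitz, and M. Conforti, ``Baseband modulation instability as the origin of rogue waves'', Phys. Rev. A {\bf 91} (2015), 033804.

\bibitem{BBEIM} E.D. Belokolos, A.I. Bobenko, V.Z. Enol'skii, A.R. Its, and V.B. Matveev, {\em Algebro-Geometric Approach to Nonlinear Integrable Equations} (Springer, Berlin, 1994).

\bibitem{BT} M. Bertola and A. Tovbis, ``Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation'', Comm. Math. Phys. {\bf 354} (2017), 525--547.

\bibitem{CP} J. Chen and D.E. Pelinovsky, ``Rogue periodic waves of the focusing nonlinear Schr\"odinger equation'', Proc. R. Soc. A {\bf 474} (2018), 20170814.

\bibitem{CPW} J. Chen, D.E. Pelinovsky, and R.E. White, ``Periodic standing waves in the focusing nonlinear Schr\"odinger equation: rogue waves and modulation instability'', Physica D {\bf 405} (2020), 132378; arXiv:1905.11638.

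\bibitem{CPW2} J. Chen, D.E. Pelinovsky, and R.E. White, ``Rogue waves on the double-periodic background in the focusing nonlinear Schr\"odinger equation'', Phys. Rev. E {\bf 100} (2019), 052219.

\bibitem{Chin} S.A. Chin, O.A. Ashour, S.N. Nikoli\'c, and M.R. Beli\'c, ``Peak-height formula for higher-order breathers of the nonlinear Schr\"odinger equation on nonuniform backgrounds'', Phys. Rev. E {\bf 95} (2017), 012211.

\bibitem{DS} B. Deconinck and B.L. Segal, ``The stability spectrum for elliptic solutions to the focusing NLS equation'', Physica D {\bf 346} (2017), 1--19.

\bibitem{FLT} B.F. Feng, L. Ling, and D.A. Takahashi, ``Multi-breather and high-order rogue waves for the nonlinear Schr\"odinger equation on the elliptic function background'', Stud. Appl. Math. {\bf 144} (2020), 46--101.

\bibitem{FOU} S. Fukutani, K. Okamoto, and H. Umemura, ``Special polynomials and the Hirota bilinear relations of the second and the fourth Painlev\'e equations'', Nagoya Math. J. {\bf 159} (2000), 179--200.

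\bibitem{GLL} B. Guo, L. Ling, and Q.P. Liu, ``Nonlinear Schr\"odinger equation: generalized Darboux transformation and rogue wave solutions'', Phys. Rev. E {\bf 85} (2012), 026607.

\bibitem{KO} K. Kajiwara and Y. Ohta, ``Determinant structure of the rational solutions for the Painlev\'e II equation'', J. Math. Phys. {\bf 37} (1996), 4693--4704.

\bibitem{LS} L. Ling and X. Sun, ``Elliptic-rogue waves and modulational instability in nonlinear soliton equations'', arXiv:2307.06696 (2023).

\bibitem{Peregrine} D.H. Peregrine, ``Water waves, nonlinear Schr\"odinger equations and their solutions'', J. Austral. Math. Soc. B {\bf 25} (1983), 16--43.

\bibitem{Previato} E. Previato, ``Hyperelliptic quasi-periodic and soliton solutions of the nonlinear Schr\"odinger equation'', Duke Math. J. {\bf 52} (1985), 329--377.

\bibitem{Roffelsen} P. Roffelsen, ``On the number of real roots of the Yablonskii--Vorob'ev polynomials'', SIGMA {\bf 8} (2012), 099.

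\bibitem{SW} G. Segal and G. Wilson, ``Loop groups and equations of KdV type'', Publ. Math. IH\'ES {\bf 61} (1985), 5--65.

\bibitem{SF} C. Shi and B.F. Feng, ``Soliton solutions on elliptic backgrounds via reductions of the KP--Toda hierarchy'', arXiv:2612.02722 (2026).

\bibitem{TU} C.L. Terng and K. Uhlenbeck, ``B\"acklund transformations and loop group actions'', Comm. Pure Appl. Math. {\bf 53} (2000), 1--75.

\bibitem{Wright} O.C. Wright, ``Sharp upper bound for amplitudes of hyperelliptic solutions of the focusing nonlinear Schr\"odinger equation'', Nonlinearity {\bf 32} (2019), 1929--1966.

\bibitem{YY1} B. Yang and J. Yang, ``Rogue wave patterns in the nonlinear Schr\"odinger equation'', arXiv:2101.00383 (2021).

\bibitem{YY2} B. Yang and J. Yang, ``Pattern transformation in higher-order lumps of the Kadomtsev--Petviashvili I equation'', arXiv:2110.00953 (2021).

\bibitem{YY3} B. Yang and J. Yang, ``Partial-rogue waves that come from nowhere but leave with a trace in the Sasa--Satsuma equation'', arXiv:2210.03414 (2022).

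\end{thebibliography}
\end{document}
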